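# The mean-field limit of the logarithmic Sobolev constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgadino, Gvalani, Pavliotis and Smith conjectured that the log-Sobolev constant of $N$ weakly interacting diffusions converges to the Polyak–Łojasiewicz (PL) constant of the McKean–Vlasov free energy. We settle this question for regular interactions, with no convexity or smallness assumption. Restricted to exchangeable laws, the log-Sobolev constant does converge to the PL constant. The unrestricted constant also converges, but to a multi-species PL constant. This limit can be strictly smaller, so the conjecture as originally stated is false. The two limits are positive simultaneously.

## 1. Introduction

Butkovsky [1] proved exponential ergodicity of McKean–Vlasov equations whose nonlinearity is a small perturbation. Beyond that regime, one wants to know when exponential ergodicity persists, and whether the nonlinear equation relaxes at the same rate as the particle system it describes. We answer these questions for entropy decay in gradient systems.

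### Setting

Let $M$ be $\mathbb R^d$ or a closed connected Riemannian manifold of dimension $d$. Write $\nu f=\int f\,d\nu$. Let $H(\nu|\sigma)$ be the relative entropy and $I(\nu|\sigma)=4\int|\nabla\sqrt{d\nu/d\sigma}|^2d\sigma$ the Fisher information. The log-Sobolev constant $\lambda(\sigma)$ is the largest $\lambda$ such that $2\lambda H(\cdot|\sigma)\le I(\cdot|\sigma)$.

The free energy and the $N$-particle Gibbs measure are
$$F(\nu)=H(\nu|\alpha)+\Psi(\nu\varphi),\qquad m_N=Z_N^{-1}e^{-N\Psi(\Phi)}\alpha^{\otimes N},\qquad \Phi(x)=\frac1N\sum_{i=1}^N\varphi(x_i).$$
We assume the following.

* **(A1)** $\alpha=e^{-V}dx$ is a probability measure, $V$ is continuous, and $\lambda(\alpha)>0$.
* **(A2)** $\varphi$ is a Lipschitz map from $M$ to a separable Hilbert space $\mathcal H$. The gradient of $\Psi:\mathcal H\to\mathbb R$ is Lipschitz and Gateaux differentiable, and $y\mapsto\nabla^2\Psi(y)z$ is continuous for each $z$.
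* **(A3)** $F\ge cH(\cdot|\alpha)-C$ for some $c,C>0$, and $Z_N<\infty$ for large $N$.

Condition (A3) is automatic if $\varphi$ is bounded, if $\Psi$ is bounded below, or if $V$ grows superquadratically.

Quadratic $\Psi$ gives pair interactions $\frac12\iint W\,d\nu\,d\nu$. This covers all smooth symmetric $W$ on a closed manifold, all $W=w(x-x')$ on $\mathbb R^d$ with $\int(1+|\xi|^2)|\hat w|<\infty$, and the double-well Curie–Weiss model. Non-quadratic $\Psi$ covers, for instance, risks of two-layer networks with Lipschitz features and a $C^2$ loss with bounded second derivative.

Put $\alpha_a\propto e^{-\langle a,\varphi\rangle}\alpha$, $\Gamma_y=\alpha_{\nabla\Psi(y)}$ and $F_*=\inf F$. Call $\nu$ *stationary* if $\nu=\Gamma_{\nu\varphi}$. We compare four constants.

* $\lambda_N=\lambda(m_N)$.
* $\lambda_N^{\rm sym}$ is the largest $\lambda$ such that $2\lambda H(\rho|m_N)\le I(\rho|m_N)$ for all exchangeable $\rho$.
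* $\lambda_{\rm PL}$ is the largest $\lambda$ such that $2\lambda(F(\nu)-F_*)\le I(\nu|\Gamma_{\nu\varphi})$ whenever $I(\nu|\alpha)<\infty$.
* $\lambda_{\rm mix}$ is the largest $\lambda$ such that every *random* probability measure $\nu$ with $\mathbb EI(\nu|\alpha)<\infty$ satisfies
$$2\lambda\big(\mathbb EH(\nu|\alpha)+\Psi(y)-F_*\big)\le \mathbb EI(\nu|\Gamma_y),\qquad y=\mathbb E[\nu\varphi].\tag{1.1}$$

The first two give the optimal rate of entropy decay for the $N$-particle Langevin dynamics, from arbitrary and from exchangeable initial laws. The third gives the optimal rate of decay of $F$ along the McKean–Vlasov equation. Inequality (1.1) is the PL inequality for a population split into species that feel a common mean field. Clearly $\lambda_{\rm mix}\le\lambda_{\rm PL}$.

### Previous results

Bounds on $\lambda_N$ that are uniform in $N$ are known for convex potentials [2], weak interactions [3], flat-convex energies [4, 5], and under conditions on a coarse-grained free energy [6]. The inequality $\limsup\lambda_N\le\lambda_{\rm PL}$ is proved in [3, 7]. Delgadino, Gvalani, Pavliotis and Smith [7, Conjecture 1] conjectured that
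$$\lim_{N\to\infty}\lambda_N=\lambda_{\rm PL}.$$
The two strongest results towards this are the following.

* S. Wang [8] treated pair interactions and exchangeable laws. He obtained a log-Sobolev inequality with constant arbitrarily close to $\lambda_{\rm PL}$, but with an additive defect of order one.
* Monmarché [9] proved that $\lambda_{\rm PL}>0$ implies $\liminf\lambda_N>0$ when the minimiser is unique and the non-flat-convex part of the energy depends on finitely many observables. He does not identify the limit. He also showed that the implication can fail without uniqueness; part (c) below rules this out under (A1)–(A3).

According to [9], the equality was known only in toy models [10]. Its finite-dimensional analogue is a theorem of Chewi and Stromme [11].

### Results

**Theorem 1.** *Assume (A1)–(A3).*

**(a)** $\displaystyle\lim_{N\to\infty}\lambda_N^{\rm sym}=\lambda_{\rm PL}$.

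**(b)** $\displaystyle\lim_{N\to\infty}\lambda_N=\lambda_{\rm mix}$.

**(c)** *$\lambda_{\rm mix}>0$ if and only if $\lambda_{\rm PL}>0$. In that case $F$ has a unique minimiser $\mu$, and $\lambda_{\rm mix}\le\min\{\lambda_{\rm PL},\lambda(\mu)\}$.*

**(d)** *Suppose $\varphi$ is bounded, as it is when $M$ is compact. Then the limits are positive if and only if there is exactly one stationary measure $\mu$ and it is nondegenerate, meaning that*
$$\mu(f^2)+\langle\nabla^2\Psi(\mu\varphi)\,\mu(f\varphi),\mu(f\varphi)\rangle>0\quad\text{for all nonzero } f\in L^2(\mu)\text{ with }\mu f=0 .$$

**Theorem 2.** *On the unit circle, with $V$ constant and $W(x,x')=2\cos(x-x')$, one has $\lim\lambda_N=1$ and $\lambda_{\rm PL}\ge 11/10$. There is also a model on $\mathbb R$ with $0<\lim\lambda_N<\min\{\lambda_{\rm PL},\lambda(\mu)\}$.*

Thus the conjecture is true for exchangeable laws and false as stated, and (b) is its correct form. Our hypotheses do not include singular kernels, all the semiconvex potentials of [7], or all the flat-convex terms of [9]. We obtain no rate of convergence in $N$.

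### Method

The lower bounds take three steps. First, we condition on a noisy observation of the mean field. This gives the sharp constant with a bounded defect (§4). Second, we prove a defect-free inequality for bounded functions by comparison with a Gaussian model (§5). Third, a concentration–compactness argument joins the two without loss in the constant (§6).

Several ingredients come from elsewhere. The use of successive conditional laws, and the proof of Lemma 6, follow [8]. Noisy conditioning is in the spirit of stochastic localisation [12]. Lemma 10 adapts the invariance principle of [13] and the limit theory of symmetric statistics [14]. Lemma 4 combines the renormalised potential of [6, 9] with a topological argument known for smooth PL functions in finite dimension; see [15].

## 2. Preliminaries and the upper bounds

Rescale so that $\varphi$ is $1$-Lipschitz, and let $L$ be the Lipschitz constant of $\nabla\Psi$. Then $|\nabla\varphi|_{HS}^2\le d$. Constants $c,C$ depend only on the model. If $M$ is compact, set $|x|=0$.

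We use standard facts on log-Sobolev inequalities from [16]: tensorisation, the Gaussian inequality, hypercontractivity, and the lemmas of Herbst, Holley–Stroock and Rothaus. We also use the entropy inequality $\nu f\le H(\nu|\sigma)+\log\sigma(e^f)$ and the bound $\|\sqrt{d\nu/d\sigma}-1\|_{L^2(\sigma)}^2\le H(\nu|\sigma)$.

If $\lambda(\sigma)>0$, Herbst's argument gives $\sigma(e^{a|x|^2})\le2$ for some $a>0$, and
$$\nu(|x|^2)\le C_\sigma(1+H(\nu|\sigma)),\qquad |\nu\varphi-\sigma\varphi|^2\le 2H(\nu|\sigma)/\lambda(\sigma).\tag{2.1}$$
In particular, $\nu\mapsto\nu\varphi$ is continuous on the sublevel sets of $H(\cdot|\sigma)$, which are weakly compact.

Taylor's formula and the triangle inequality in $L^2$ give
$$|\mathbb E\Psi(Y)-\Psi(\mathbb EY)|\le \tfrac L2\,\mathbb E|Y-\mathbb EY|^2,\tag{2.2}$$
$$\big|I(\nu|\Gamma_y)^{1/2}-I(\nu|\Gamma_{y'})^{1/2}\big|\le L|y-y'|,\tag{2.3}$$
$$\big|I(\rho|m_N)^{1/2}-I(\rho|\Gamma_y^{\otimes N})^{1/2}\big|\le L\big(N\rho(|\Phi-y|^2)\big)^{1/2}.\tag{2.4}$$

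**Lemma 3.** *For every $a\in\mathcal H$, the embedding $H^1(\alpha_a)\subset L^2(\alpha_a)$ is compact and $\lambda(\alpha_a)>0$.*

*Proof.* By (2.1) and (A1),
$$H(\nu|\alpha_a)\le 2H(\nu|\alpha)+C_a\le C_a'(1+I(\nu|\alpha_a)).$$
By this defective log-Sobolev inequality, the squares of a bounded family in $H^1(\alpha_a)$ are uniformly integrable. Rellich's theorem on compact sets then gives compactness. Since $M$ is connected, there is a spectral gap. Rothaus' lemma, which says that a defective inequality and a spectral gap imply a log-Sobolev inequality, finishes the proof. ∎

**Upper bounds in (a) and (b).** Take $\nu$ and $y$ as in (1.1). Let $\nu_1,\dots,\nu_N$ be independent copies of $\nu$, and put $\rho=\bigotimes_i\nu_i$. Under $\mathbb E\rho$ the particles are i.i.d., so $N\mathbb E\rho(|\Phi-y|^2)=O(1)$. By (2.2) and (2.4),
$$\mathbb EH(\rho|m_N)=N\big(\mathbb EH(\nu|\alpha)+\Psi(y)\big)+\log Z_N+O(1),\qquad \mathbb EI(\rho|m_N)=N\,\mathbb EI(\nu|\Gamma_y)+O(\sqrt N).$$
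The first identity holds for any deterministic $\nu$ of finite entropy, and its left side is nonnegative. Hence $\liminf N^{-1}\log Z_N\ge-F_*$.

Now average $2\lambda_NH(\rho|m_N)\le I(\rho|m_N)$ and divide by $N$. This gives $\limsup\lambda_N\le\lambda_{\rm mix}$. For deterministic $\nu$ the law $\rho$ is exchangeable, so also $\limsup\lambda_N^{\rm sym}\le\lambda_{\rm PL}$.

This proves (a) and (b) when $\lambda_{\rm PL}=0$.

## 3. Consequences of the PL inequality

**Lemma 4.** *If $\lambda_{\rm PL}>0$, then $F$ has a unique minimiser $\mu$. It is stationary, and $F-F_*\ge c_0H(\cdot|\mu)$ for some $c_0\in(0,1]$.*

*Proof.* Let $\kappa=L+1$, and define on $\mathcal H$
$$U(y)=\min_\nu\Big\{F(\nu)-F_*+\frac\kappa2|\nu\varphi-y|^2\Big\}\ge0 .$$
The function $z\mapsto\Psi(z)+\frac\kappa2|z-y|^2$ is strongly convex. So there is a unique minimiser $\nu_y$, characterised by
$$\nu_y=\alpha_a,\qquad a=\nabla\Psi(z)+\kappa(z-y),\qquad z=\alpha_a\varphi .$$

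*Regularity.* The map $a\mapsto\alpha_a\varphi$ is $C^1$ with derivative $-\Sigma_a$, where $\Sigma_a\ge0$ is the compact covariance operator of $\varphi$ under $\alpha_a$. The derivative of $z-\alpha_a\varphi$ with respect to $z$ is $1+\Sigma_aP_z$, where $P_z=\nabla^2\Psi(z)+\kappa\ge1$.

This operator is similar to $1+P_z^{1/2}\Sigma_aP_z^{1/2}$, so it is invertible. It is norm-continuous in $(z,y)$, because $\Sigma_a$ is compact and $P_z$ is bounded, symmetric and strongly continuous. By the implicit function theorem, $z(y)$ is $C^1$ with compact derivative. Since $\nabla U(y)=\kappa(y-z(y))$, the function $U$ is $C^2$ and $\nabla^2U-\kappa$ is compact.

*Gradient flow.* We have $I(\nu_y|\Gamma_{z})\le\kappa^2|z-y|^2=|\nabla U|^2$. The PL inequality therefore gives
$$2bU\le|\nabla U|^2,\qquad b^{-1}=\lambda_{\rm PL}^{-1}+\kappa^{-1}.$$
Along $\dot y=-\nabla U(y)$ we get $U(y_t)\le e^{-2bt}U(y_0)$ and $\frac{d}{dt}\sqrt U\le-\sqrt{b/2}\,|\dot y|$. So the flow is global and converges, locally uniformly in $y_0$, to a point of $\mathcal K=\{U=0\}$. Hence $\mathcal K$ is a retract of $\mathcal H$ and is contractible. Moreover
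$$\operatorname{dist}(y,\mathcal K)^2\le 2U(y)/b.\tag{3.1}$$
The map $\nu\mapsto\nu\varphi$ is a bijection from the minimisers of $F$ onto $\mathcal K$. By (A3), $\mathcal K$ is compact.

*$\mathcal K$ is a manifold.* Fix $y_0\in\mathcal K$. The space $E=\ker\nabla^2U(y_0)$ is finite-dimensional, and $\nabla^2U(y_0)$ is invertible on $E^\perp$. So near $y_0$ the set $\{\nabla U\in E\}$ is a $C^1$ graph $\{y_0+e+\sigma(e):e\in E\}$, with $\sigma(e)\in E^\perp$, $\sigma(0)=0$ and $D\sigma(0)=0$.

Put $\bar U(e)=U(y_0+e+\sigma(e))$. Then $\nabla\bar U(e)=\nabla U(y_0+e+\sigma(e))$, so $\bar U$ is $C^2$ and $\nabla^2\bar U(0)=0$. For small $e$, Taylor's formula and $2b\bar U\le|\nabla\bar U|^2$ give
$$0\le\bar U\big(e-b^{-1}\nabla\bar U(e)\big)\le\Big(\frac12-1+\frac14\Big)\frac{|\nabla\bar U(e)|^2}{b}.$$
Thus $\bar U$ vanishes near $0$, and $\mathcal K$ coincides locally with the graph.

*Conclusion.* $\mathcal K$ is a compact contractible manifold without boundary. Its top homology with $\mathbb Z/2$ coefficients is nonzero, so it has dimension zero and is a single point $y_*$. The unique minimiser of $F$ is $\mu=\nu_{y_*}=\Gamma_{y_*}$.

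Since $U(\nu\varphi)\le F(\nu)-F_*$, (3.1) gives $|\nu\varphi-y_*|^2\le C(F(\nu)-F_*)$. Also $H(\nu|\mu)\le F(\nu)-F_*+\frac L2|\nu\varphi-y_*|^2$. Together these prove the last claim. ∎

**Normalisation.** Given a stationary minimiser $\mu$ with $y_*=\mu\varphi$, replace $\alpha$ by $\mu$, $\varphi$ by $\varphi-y_*$, and $\Psi$ by $\Psi(y_*+\cdot)-\Psi(y_*)-\langle\nabla\Psi(y_*),\cdot\rangle$. This changes neither $m_N$, nor $F-F_*$, nor the four constants. From now until the end of §6,
$$\alpha=\mu=\Gamma_0,\qquad\mu\varphi=0,\qquad\Psi(0)=F_*=0,\qquad\nabla\Psi(0)=0 .$$
By Lemma 3 and (2.3), for all $\nu$ and $y$,
$$H(\nu|\mu)+\Psi(y)\le C\big(I(\nu|\Gamma_y)+|y|^2\big).\tag{3.2}$$

Let $\mathcal L\ge0$ be the operator associated with the form $\mu(|\nabla f|^2)$, and let $A=\nabla^2\Psi(0)$. On the mean-zero space $L^2_0(\mu)$ define
$$Bf=\langle A\,\mu(f\varphi),\varphi\rangle .$$
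This operator is symmetric and trace class, and it is bounded from $L^2_0(\mu)$ to $H^1(\mu)$.

**Lemma 5.** *If $\lambda_{\rm PL}>0$, then $1+B\ge c_0$ and $1+B\ge\lambda_{\rm PL}\mathcal L^{-1}$ on $L_0^2(\mu)$.*

*Proof.* Let $\nu=(1+tf)\mu$, with $f$ bounded, Lipschitz and of mean zero. As $t\to0$,
$$F(\nu)=\tfrac{t^2}2\langle f,(1+B)f\rangle+o(t^2),\qquad I(\nu|\Gamma_{\nu\varphi})=t^2\|\nabla(1+B)f\|_2^2+o(t^2).$$
Lemma 4 gives the first claim. The PL inequality gives $\lambda_{\rm PL}\langle f,(1+B)f\rangle\le\|\nabla(1+B)f\|_2^2$, and this extends by density to $H^1\cap L_0^2$. The operator $1+B$ is a bijection of that space, so $\mathcal L\ge\lambda_{\rm PL}(1+B)^{-1}$ as forms. Inversion reverses the order. ∎

**Proof of (c).** Suppose $\lambda_{\rm PL}>0$. In (1.1), put $\bar\nu=\mathbb E\nu$. By (2.1), Lemma 4, the PL inequality and convexity of the Fisher information,
$$|y|^2\le CF(\bar\nu)\le CI(\bar\nu|\Gamma_y)\le C\,\mathbb EI(\nu|\Gamma_y).$$
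Averaging (3.2) now gives $\lambda_{\rm mix}>0$.

Next let $\nu$ equal a fixed $\nu'$ with probability $t$, and $\mu$ otherwise. Then $y=t\,\nu'\varphi$, and (1.1) gives $2\lambda_{\rm mix}\,tH(\nu'|\mu)\le tI(\nu'|\mu)+O(t^2)$. Hence $\lambda_{\rm mix}\le\lambda(\mu)$. ∎

**Proof of (d), given (a) and (b).** If $\lambda_{\rm PL}>0$, every stationary measure minimises $F$. Lemmas 4 and 5 give uniqueness and nondegeneracy.

Conversely, let $\mu$ be the only stationary measure, and suppose it is nondegenerate. A minimiser of $F$ exists and is stationary, so it equals $\mu$. Normalise as above.

As in Lemma 4, the map $y\mapsto y-\Gamma_y\varphi$ is $C^1$, with derivative $1+\Sigma_0A$ at $0$. If $y+\Sigma_0Ay=0$, then $f=-\langle Ay,\varphi\rangle$ satisfies $\mu(f\varphi)=y$ and $(1+B)f=0$, so $y=0$. By the Fredholm alternative the derivative is invertible.

The map $y\mapsto\Gamma_y\varphi$ sends bounded sets to relatively compact sets, and its only fixed point is $0$. It follows that $|y|\le C|y-\Gamma_y\varphi|$ for $|y|\le\sup|\varphi|$. For such $y$, Holley–Stroock bounds $\lambda(\Gamma_y)$ below uniformly. Taking $y=\nu\varphi$ and using (2.1), we get $|y|^2\le CI(\nu|\Gamma_y)$. Then (3.2) gives $\lambda_{\rm PL}>0$. ∎

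It remains to prove the lower bounds in (a) and (b). In §§4–6 we assume $\lambda_{\rm PL}>0$ and treat two cases together.

* In the **symmetric case**, $\lambda=\lambda_{\rm PL}$ and all laws and test functions on $M^N$ are permutation invariant.
* In the **general case**, $\lambda=\lambda_{\rm mix}$.

Write $\pi=\mu^{\otimes N}$, $\mathcal E_N(g)=m_N(|\nabla g|^2)$ and $\operatorname{Ent}_\sigma(f)=\sigma(f\log f)-\sigma f\log\sigma f$. In this notation the log-Sobolev inequality with constant $\lambda$ reads $\lambda\operatorname{Ent}_{m_N}(g^2)\le2\mathcal E_N(g)$.

## 4. The sharp constant with a bounded defect

Let $\mathcal D_N$ be the set of probability measures $g^2m_N$ with $g$ Lipschitz and compactly supported. For $X\sim\rho\in\mathcal D_N$, let $\nu_k$ be the conditional law of $X_k$ given $X_1,\dots,X_{k-1}$. Put
$$\bar\nu=\frac1N\sum_k\nu_k,\qquad\Delta=\Phi(X)-\bar\nu\varphi,\qquad s(x)^2=\frac1N\sum_i|x_i|^2,\qquad H_0=H(\rho|\pi).$$
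The chain rule and convexity give
$$H_0=\sum_k\mathbb EH(\nu_k|\mu)\ge N\,\mathbb EH(\bar\nu|\mu).\tag{4.1}$$

**Lemma 6.** *For large $N$ and all $\rho\in\mathcal D_N$,*
$$\mathbb Es^2+N\mathbb E|\Delta|^2\le C(1+H_0/N),\qquad N\mathbb E|\Phi|^2\le C(1+H_0),\qquad H_0\le C(1+H(\rho|m_N)).$$
*Moreover $|\log Z_N|\le C$ and $H(m_N|\pi)\le C$.*

*Proof.* We have $\mathbb Es^2=\mathbb E\bar\nu(|x|^2)$. The terms $\varphi(X_k)-\nu_k\varphi$ are martingale differences, so $N\mathbb E|\Delta|^2\le C(1+\mathbb Es^2)$. The first two bounds now follow from (2.1) and (4.1).

By Taylor's formula, Lemma 4, (2.1) and Young's inequality,
$$\Psi(\Phi)\ge\Psi(\bar\nu\varphi)-L|\bar\nu\varphi||\Delta|-\tfrac L2|\Delta|^2\ge-(1-\tfrac{c_0}2)H(\bar\nu|\mu)-C|\Delta|^2 .$$
Hence, for large $N$,
$$H(\rho|m_N)-\log Z_N=H_0+N\mathbb E\Psi(\Phi)\ge\tfrac{c_0}4H_0-C .$$
Jensen's inequality gives $\log Z_N\ge-N\pi(\Psi(\Phi))\ge-C$, which proves the third bound. Finally, let $\rho$ tend to $m_N$ through cutoffs, so that $H(\rho|m_N)\to0$. The last display and lower semicontinuity give $\log Z_N\le C$ and $H(m_N|\pi)\le C$. ∎

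The next lemma gives the inequality we want, up to the variance $v(\rho)=N\mathbb E|\Phi-\mathbb E\Phi|^2$ of the mean field.

**Lemma 7.** *For $\varepsilon>0$, $N\ge N_\varepsilon$ and $\rho\in\mathcal D_N$,*
$$(2\lambda-\varepsilon)H(\rho|m_N)\le(1+\varepsilon)I(\rho|m_N)+C_\varepsilon(1+v(\rho)).$$

*Proof.* Write $H,I,v$ for the three quantities in the statement, and fix $\delta\in(0,1)$. Set
$$y=\mathbb E\Phi,\qquad J=I(\rho|\Gamma_y^{\otimes N}),\qquad J_k=\mathbb EI(\nu_k|\Gamma_y),\qquad T_k=\mathbb EH(\nu_k|\mu)+\Psi(y).$$
By (2.2), (2.4), (4.1) and Lemma 6,
$$H\le\sum_kT_k+C(1+v),\qquad J\le(1+\delta)I+C_\delta v.\tag{4.2}$$
Write $\rho=g^2\Gamma_y^{\otimes N}$. Integrating out $x_{k+1},\dots,x_N$ and using Cauchy–Schwarz gives $J_k\le4\Gamma_y^{\otimes N}(|\nabla_kg|^2)$. Thus $\sum_kJ_k\le J$, and $J_k\le J/N$ in the symmetric case.

*General case.* Apply (1.1) to $\nu_k$, with $k$ uniform and independent of $X$. This gives $2\lambda\sum_kT_k\le J$, and (4.2) finishes the proof.

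*Symmetric case.* Let $y_k=\nu_k\varphi$, so that $\mathbb Ey_k=y$. By exchangeability, $y_k$ is a conditional expectation of the average of $\varphi(X_k),\dots,\varphi(X_N)$.

Put $\sigma^2=\mathbb E|\varphi(X_1)-y|^2$ and $\tau=\mathbb E\langle\varphi(X_1)-y,\varphi(X_2)-y\rangle$. An average of $n$ of the $\varphi(X_i)$ has variance $\sigma^2/n+(1-1/n)\tau$. Taking $n=N$ and using $\tau\le\sigma^2$ shows that $\tau\le v/N$. Therefore
$$\mathbb E|y_k-y|^2\le\frac{\sigma^2}{\delta N}+\frac vN\qquad\text{for }k\le(1-\delta)N.$$
Here $\sigma^2\le C(1+H/N)$ by Lemma 6. For these $k$, apply the PL inequality to each realisation of $\nu_k$. With (2.2) and (2.3), this gives
$$2\lambda T_k\le 2\lambda\,\mathbb EF(\nu_k)+C\,\mathbb E|y_k-y|^2\le(1+\delta)J_k+C_\delta\mathbb E|y_k-y|^2 .$$
If $N\ge1/\delta$, at most $2\delta N$ indices remain. For each of them, (3.2) and Lemma 6 give $T_k\le C(J+1+H)/N$. Summing over all $k$,
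$$2\lambda\sum_kT_k\le(1+C\delta)J+(C\delta+C_\delta/N)H+C_\delta(1+v).$$
Insert this in (4.2), choose $\delta$ small, and then take $N$ large. ∎

We now show that the variance can be reduced at a bounded cost in Fisher information.

**Lemma 8.** *For $\varepsilon>0$ and $N\ge N_\varepsilon$ there is a Markov kernel $q(x,\omega)\,d\omega$ from $M^N$ to an auxiliary measure space, and a function $\hat\Phi$ on that space, with the following properties.*

1. *$\sqrt{q(\cdot,\omega)}$ is symmetric and locally Lipschitz, and $4\int|\nabla_x\sqrt q|^2d\omega\le C_\varepsilon$.*
2. *If $X\sim\rho\in\mathcal D_N$ and $Y\sim q(X,\cdot)$, then $N\mathbb E|\Phi(X)-\hat\Phi(Y)|^2\le\varepsilon H_0+C_\varepsilon$.*

*Proof.* We will choose $R$, an integer $n_0$ and a finite-rank orthogonal projection $\Pi$ of $\mathcal H$, all independent of $N$. Given $x$, the observation $Y$ has three independent parts.

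* $Y_1=\Pi\Phi(x)+N^{-1/2}G$, where $G$ is standard Gaussian in the range of $\Pi$.
* $Y_2\in\{0,1\}$ equals $j$ with probability $\chi_j(s(x))^2$. Here $\chi_0,\chi_1\ge0$ are $2$-Lipschitz, $\chi_0^2+\chi_1^2=1$, $\chi_1=0$ on $[0,R]$, and $\chi_0=0$ on $[R+1,\infty)$.
* $Y_3$ consists of $n_0$ independent samples from the Gaussian mixture $N^{-1}\sum_i\mathcal N(x_i,\mathrm{Id})$.

If $M$ is compact, then $Y_2=0$ and we omit $Y_3$. The Fisher information in property 1 is additive over the three parts. They contribute at most $d$, $C/N$ and $n_0d$. This proves property 1.

Let $\hat\Phi=Y_1$ if $Y_2=0$. If $Y_2=1$, let $\hat\Phi$ be the average of $\varphi$ over the samples in $Y_3$.

*The event $Y_2=1$.* Here $s\ge R$, and the mean square error given $x$ is at most
$$2s^2/n_0+2d\le(2/n_0+2d/R^2)s^2.$$
Choose $a>0$ with $\mu(e^{a|x|^2})\le2$. For large $R$,
$$\pi\big(\exp(\tfrac a2Ns^21_{s\ge R})\big)\le1+2^Ne^{-aNR^2/2}\le2 .$$
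The entropy inequality gives $N\mathbb E[s^21_{s\ge R}]\le C(1+H_0)$, with $C$ independent of $R$. Fix $R$ and $n_0$ so large that this event contributes at most $\frac\varepsilon2(1+H_0)$ to property 2.

*The event $Y_2=0$.* Here $s\le R+1$. Let $\psi=(1-\Pi)\varphi$, so that $\mu\psi=0$. Fix $a'>0$ with $\mu(e^{a'|\varphi|^2})<\infty$. As $\Pi$ increases to the identity, $\psi\to0$ locally uniformly, and $|\psi|\le|\varphi|\le C(1+|x|)$. So for any $\delta>0$ we can choose $\Pi$ such that
$$|(1-\Pi)\Phi|\le\delta\ \text{ on }\{s\le R+1\},\qquad\log\mu(e^{a'|\psi|^2})\le\delta .$$
We claim that every $\nu=f\mu$ satisfies
$$\min\{|\nu\psi|,\delta\}^2\le C\delta\,H(\nu|\mu).\tag{4.3}$$
This is clear if $H(\nu|\mu)\ge\delta$. Otherwise the entropy inequality gives $(\nu+\mu)(|\psi|^2)\le3\delta/a'$, and
$$|\nu\psi|^2=\big|\mu\big(\psi(\sqrt f-1)(\sqrt f+1)\big)\big|^2\le2H(\nu|\mu)\,(\nu+\mu)(|\psi|^2).$$
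This proves (4.3).

Since $(1-\Pi)\Phi=\bar\nu\psi+(1-\Pi)\Delta$, the estimates (4.3), (4.1) and Lemma 6 bound the contribution of $\{Y_2=0\}$ by
$$\operatorname{rank}\Pi+C\delta H_0+C(1+H_0/N).$$
Take $\delta$ small and then $N$ large. ∎

**Proposition 9.** *For $\varepsilon\in(0,\lambda)$, $N\ge N_\varepsilon$ and $g\in H^1(m_N)$,*
$$(\lambda-\varepsilon)\operatorname{Ent}_{m_N}(g^2)\le2\mathcal E_N(g)+C_\varepsilon\,m_N(g^2).$$

*Proof.* By homogeneity, density and Fatou's lemma, we may assume $\rho=g^2m_N\in\mathcal D_N$. Apply Lemma 8 with a parameter $\varepsilon'$, and let $\rho^Y$ be the law of $X$ given $Y$. It belongs to $\mathcal D_N$, and it is exchangeable if $\rho$ is. We have
$$\mathbb EH(\rho^Y|m_N)\ge H(\rho|m_N),\qquad\mathbb Ev(\rho^Y)\le\varepsilon'H_0+C_{\varepsilon'}.$$
The first inequality is convexity. The second holds because the conditional mean minimises the mean square error. Since $\int\nabla_xq\,d\omega=0$, we also have
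$$\mathbb EI(\rho^Y|m_N)=4\iint|\nabla(g\sqrt q)|^2\,dm_N\,d\omega\le I(\rho|m_N)+C_{\varepsilon'}.$$
Apply Lemma 7 to $\rho^Y$, take expectations, and bound $H_0$ by Lemma 6. This yields
$$(2\lambda-\varepsilon-CC_\varepsilon\varepsilon')H(\rho|m_N)\le(1+\varepsilon)I(\rho|m_N)+C_{\varepsilon,\varepsilon'}.$$
Choose $\varepsilon'$ with $CC_\varepsilon\varepsilon'\le\varepsilon$, and rename $\varepsilon$. ∎

## 5. Bounded functions

By Lemma 3, $\mathcal L$ has an orthonormal eigenbasis $e_0=1,e_1,\dots$, with eigenvalues $0=\gamma_0<\gamma_1\le\gamma_2\le\cdots$ tending to infinity. We have $\gamma_1\ge\lambda(\mu)$. For fixed $n$, put
$$\zeta=(\zeta_1,\dots,\zeta_n),\qquad\zeta_k=N^{-1/2}\sum_ie_k(x_i).$$
On any space with log-Sobolev constant at least $\lambda(\mu)$, hypercontractivity gives
$$\|p\|_4\le C_\Lambda\|p\|_2\quad\text{for }p\text{ in the spectral subspace }[0,\Lambda].\tag{5.1}$$

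**Lemma 10.** *Fix $n$ and $\Lambda\ge\gamma_n$, and let $\ell=\max\{k:\gamma_k\le\Lambda\}$. Let $p=p_N$ be bounded in $L^2(\pi)$ and lie in the spectral subspace $[0,\Lambda]$ of $\sum_i\mathcal L_i$. Then there are product probability spaces $(\mathbb R^\ell\times\Omega_N,\tilde\pi)$ and functions $\tilde p$ on them with the following properties.*

1. *The first factor is standard Gaussian, with $|\nabla f|^2=\sum_k\gamma_k(\partial_kf)^2$. The factor $\Omega_N$ has log-Sobolev constant at least $\lambda(\mu)$. If the $p_N$ are symmetric, $\Omega_N$ is a point.*
2. *$\|\nabla\tilde p\|_2=\|\nabla p\|_2$, and $p,\tilde p$ are bounded in $L^4$.*
3. *Let $\tilde\zeta$ be the first $n$ coordinates of $\mathbb R^\ell$. Then $\tilde\pi f(\tilde p,\tilde\zeta)-\pi f(p,\zeta)\to0$ for every bounded continuous $f$.*

*Proof.* Expand $p=\sum_\sigma c_\sigma\prod_ie_{\sigma_i}(x_i)$ over $\sigma\in\{0,\dots,\ell\}^N$ with $\sum_i\gamma_{\sigma_i}\le\Lambda$. The influences $\iota_i=\sum_{\sigma:\sigma_i\ne0}c_\sigma^2$ satisfy $\sum_i\iota_i\le(\Lambda/\gamma_1)\|p\|_2^2$. Let $J$ consist of the $\lfloor\sqrt N\rfloor$ indices of largest influence. Then $\iota_i=O(N^{-1/2})$ for $i\notin J$. Also, the vector $\zeta'$ with components $(N-|J|)^{-1/2}\sum_{i\notin J}e_k(x_i)$ differs from $\zeta$ by $o(1)$ in $L^2$.

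For each $i\notin J$ in turn, replace $(e_k(x_i))_{1\le k\le\ell}$ by independent standard Gaussians $(G_{ik})_k$. Give $G_{ik}$ weight $\gamma_k$ in the squared gradient. The monomials remain orthonormal eigenfunctions with the same eigenvalues, and (5.1) holds on every intermediate space. Let $\tilde p$ be the final polynomial. Property 2 follows.

At step $i$, the vector $(p,\zeta')$ is affine in the variables being replaced, with coefficients independent of them. The old and new variables have the same first and second moments. By (5.1), the linear part has $L^3$ norm $O((\iota_i+1/N)^{1/2})$. For $f\in C_b^3$, Taylor's formula therefore bounds the total change in the expectation of $f$ by
$$O\Big(\sum_{i\notin J}(\iota_i+1/N)^{3/2}\Big)=O(N^{-1/4}).$$
Tightness extends the convergence to bounded continuous $f$.

An orthogonal change of variables in the index $i$ makes $(N-|J|)^{-1/2}\sum_{i\notin J}G_i\in\mathbb R^\ell$ the first factor, and it preserves the squared gradient. The other factor is a product of $\mu^{\otimes J}$ and Gaussians with weights $\gamma_k\ge\lambda(\mu)$. This proves the lemma for general $p_N$.

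If $p_N$ is symmetric, all influences are $O(1/N)$, and we take $J=\emptyset$. The Gaussian polynomial is then $\sum_\beta c_\beta U_\beta$, where $\beta\in\mathbb N^\ell$ ranges over the finite set $\sum_k\beta_k\gamma_k\le\Lambda$. Here $U_\beta$ is the $L^2$-normalised sum of the multilinear monomials containing $\beta_k$ factors of type $k$.

Let $j=\sum_k\beta_k$. There are $N(N-1)\cdots(N-j+1)/\beta!$ such monomials. Each has inner product $\sqrt{\beta!}\,N^{-j/2}$ with the normalised Hermite product $\mathrm{He}_\beta(N^{-1/2}\sum_iG_i)$. Hence $\|U_\beta-\mathrm{He}_\beta\|_2\to0$. The two functions have the same eigenvalue, so we may take $\tilde p=\sum_\beta c_\beta\mathrm{He}_\beta$ on $\mathbb R^\ell$. ∎

We will use that $\operatorname{Ent}(\xi^2)$ is lower semicontinuous under convergence of $\xi$ in law. This follows from Fatou's lemma and the formula $\operatorname{Ent}(\xi^2)=\inf_{c>0}\mathbb E[\xi^2\log(\xi^2/c)-\xi^2+c]$, whose integrand is nonnegative.

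**Proposition 11.** *Let $h_N\in H^1(m_N)$ satisfy $|h_N|\le K$. Suppose that, along a subsequence, $h_N$ converges in law under $m_N$ to $\xi$. Then, along that subsequence,*
$$\lambda\operatorname{Ent}(\xi^2)\le2\liminf\mathcal E_N(h_N).$$

*Proof.* We may assume $\mathcal E_N(h_N)\to\mathsf e<\infty$.

**Step 1: the Gibbs weight.** Put $\eta=\sqrt N\Phi$, $S=N\Psi(\Phi)$ and $w=e^{-S}/Z_N=dm_N/d\pi$. Let $a_k=\mu(e_k\varphi)$. Then $\varphi_n=\sum_{k\le n}a_ke_k$ converges to $\varphi$ in $H^1(\mu;\mathcal H)$. Define
$$\eta_n=\sum_{k\le n}a_k\zeta_k,\qquad Q_n(z)=\frac12\sum_{k,l\le n}B_{kl}z_kz_l,\qquad B_{kl}=\langle a_k,Aa_l\rangle=\langle e_k,Be_l\rangle .$$
We claim that
$$\lim_{n\to\infty}\limsup_{N\to\infty}\pi\Big(|\sqrt N\nabla\Psi(\Phi)-A\eta_n|^2+|S-Q_n(\zeta)|\Big)=0.\tag{5.2}$$
Indeed, $\pi(|\eta-\eta_n|^2)=\mu(|\varphi-\varphi_n|^2)$ and $\nabla\Psi$ is Lipschitz, so we may replace $\Phi$ by $\eta_n/\sqrt N$. For fixed $n$, the vector $\eta_n$ lies in a fixed finite-dimensional space and has bounded fourth moment. Taylor's formula at $0$ then gives (5.2).

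Let $B_n$ be the compression of $B$ to the span of $e_1,\dots,e_n$. It converges to $B$ in trace norm. By Lemma 5, for large $n$,
$$1+B_n\ge c_0/2,\qquad1+B_n\ge(1-\delta_n)\lambda_{\rm PL}\mathcal L^{-1},\qquad\delta_n\to0.\tag{5.3}$$
Let $G$ be a standard Gaussian sequence. Then $Q_n(G)$ converges in $L^2$ to some $Q_\infty$. For some $t>1$, the moments $\mathbb Ee^{-tQ_n(G)}=\det(1+tB_n)^{-1/2}$ are bounded for large $n$. Put $w_n=e^{-Q_n}/\mathbb Ee^{-Q_n(G)}$. The variables $w_n(G)$ are uniformly integrable. By Lemma 6, so are $w$ and $e^{-S}$ under $\pi$.

By (5.2) and the central limit theorem, $S\to Q_\infty$ in law under $\pi$. Hence $Z_N\to\mathbb Ee^{-Q_\infty}=\lim_n\mathbb Ee^{-Q_n(G)}$. Therefore
$$w/w_n(\zeta)\to1\quad\text{in }\pi\text{-probability, as }N\to\infty\text{ and then }n\to\infty.\tag{5.4}$$

From now on, $o(1)$ denotes a quantity that vanishes when $N,\Lambda,r,n,R$ tend to infinity **in this order**, with an upper limit taken at each stage.

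**Step 2: passage to the product measure.** Let $\chi(t)=\min\{1,(2-t)_+\}$, and set
$$u=h_N\sqrt w\;\chi(|\eta|/R)\,\chi(|\zeta|/r).$$
Since $|S|\le L|\eta|^2/2$, we have $|u|\le C_R$, where $C_R$ may also depend on $K$. The map $\eta$ is $1$-Lipschitz, and $\pi(|\nabla\zeta_k|^2)=\gamma_k$. With norms taken in $L^2(\pi)$, it follows that
$$\|\nabla u+\tfrac12u\nabla S\|\le\mathcal E_N(h_N)^{1/2}+\frac KR+\frac{C_R(n\gamma_n)^{1/2}}r=\sqrt{\mathsf e}+o(1).$$
Direct differentiation gives
$$|\nabla S-\nabla[Q_n(\zeta)]|^2\le2|\sqrt N\nabla\Psi(\Phi)-A\eta_n|^2+2L^2|\eta_n|^2\,\frac1N\sum_i|\nabla(\varphi-\varphi_n)(x_i)|_{HS}^2 .$$
Multiply by $u^2$ and integrate. The first term is $o(1)$ by (5.2). In the second, $\eta_n$ is bounded where $u\ne0$. By the $L^1$ law of large numbers, its upper limit in $N$ is at most $2L^2C_R^2\,\mu(|\varphi|^2)\,\mu(|\nabla(\varphi-\varphi_n)|_{HS}^2)$, which is also $o(1)$. Thus
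$$\|\nabla u+\tfrac12u\nabla[Q_n(\zeta)]\|^2\le\mathsf e+o(1).$$

Expand the square. In the cross term, use $\pi(\nabla f\cdot\nabla\zeta_k)=\gamma_k\pi(f\zeta_k)$ with $f=u^2\partial_kQ_n(\zeta)\in H^1(\pi)$. The left side becomes
$$\|\nabla u\|^2+\pi\Big(u^2\Big[\frac12\sum_k\gamma_k\zeta_k\partial_kQ_n+\sum_{k,l}\Big(\frac14\partial_kQ_n\partial_lQ_n-\frac12B_{kl}\Big)\nabla\zeta_k\cdot\nabla\zeta_l\Big]\Big).\tag{5.5}$$
By the law of large numbers, $\nabla\zeta_k\cdot\nabla\zeta_l\to\gamma_k\delta_{kl}$ in $L^1(\pi)$. Its coefficient in (5.5) is bounded uniformly in $N$. Hence
$$\|\nabla u\|^2+\pi(u^2\mathcal V(\zeta))\le\mathsf e+o(1),\qquad\mathcal V(z)=\sum_{k\le n}\gamma_k\Big(\frac{z_k\partial_kQ_n}2+\frac{(\partial_kQ_n)^2}4-\frac{B_{kk}}2\Big).\tag{5.6}$$

**Step 3: Gaussian replacement.** By (5.6), $\|\nabla u\|^2\le C_{R,n,r}$ for large $N$. Let $p$ be the projection of $u$ onto the spectral subspace $[0,\Lambda]$. Then
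$$\|\nabla p\|\le\|\nabla u\|,\qquad\|u-p\|^2\le C_{R,n,r}/\Lambda .$$
In the symmetric case $p$ is symmetric. Apply Lemma 10, and put
$$\tilde u=\tilde p\,\chi\big(|\tilde\zeta|/(3r)\big),\qquad\tilde m=w_n(\tilde\zeta)\,\tilde\pi,\qquad\tilde h=\tilde u/\sqrt{w_n(\tilde\zeta)} .$$
By properties 2 and 3 of that lemma, every bounded continuous $f$ satisfies
$$\tilde\pi(\tilde p^2f(\tilde\zeta))-\pi(u^2f(\zeta))\to0\quad\text{as }N\to\infty\text{ and then }\Lambda\to\infty.$$
Recall that $u=0$ for $|\zeta|\ge2r$. So, in this double limit, the term of $\nabla\tilde u$ that comes from the cutoff tends to $0$ in $L^2$, and $\tilde\pi(\tilde u^2\mathcal V)-\pi(u^2\mathcal V)\to0$. Therefore (5.6) also holds for $\tilde u$.

Identity (5.5) holds on the new space too, with $\nabla\tilde\zeta_k\cdot\nabla\tilde\zeta_l=\gamma_k\delta_{kl}$ exactly. Consequently
$$\tilde m(|\nabla\tilde h|^2)=\|\nabla\tilde u\|^2+\tilde\pi(\tilde u^2\mathcal V(\tilde\zeta))\le\mathsf e+o(1).$$

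Under $\tilde m$, the factor $\mathbb R^\ell$ is Gaussian with inverse covariance $1+B_n$. By (5.3), its covariance is at most $\operatorname{diag}(\gamma_k)/((1-\delta_n)\lambda_{\rm PL})$. Its log-Sobolev constant for the weighted gradient is therefore at least $(1-\delta_n)\lambda_{\rm PL}$. The factor $\Omega_N$ is trivial in the symmetric case. In the general case its constant is at least $\lambda(\mu)\ge\lambda_{\rm mix}$, by part (c). Tensorisation gives, in both cases,
$$(1-\delta_n)\lambda\operatorname{Ent}_{\tilde m}(\tilde h^2)\le2\mathsf e+o(1).\tag{5.7}$$

**Step 4: identification of the law.** By Lemma 10 and the bound on $\|u-p\|$, the law of $(\tilde h,w_n(\tilde\zeta))$ under $\tilde\pi$ is within $o(1)$, in bounded Lipschitz distance, of the law of $(u/\sqrt{w_n(\zeta)},\,w_n(\zeta))$ under $\pi$.

The latter pair differs from $(h_N,w)$ by $o(1)$ in probability. This follows from (5.4) and the bounds $\pi(|\zeta|>r)\le n/r^2$ and $\pi(|\eta|>R)\le C/R^2$.

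The second components are uniformly integrable by Step 1. So the law of $\tilde h$ under $\tilde m$ is within $o(1)$ of the law of $h_N$ under $m_N$. Along a diagonal choice of the parameters, $\tilde h\to\xi$ in law and the error in (5.7) vanishes. Lower semicontinuity concludes the proof. ∎

## 6. Removing the defect

Suppose the lower bound in (a) or (b) fails. Then there are $\lambda'\in(0,\lambda)$ and, along a subsequence, functions $g_N\ge0$ such that
$$m_N(g_N^2)=1,\qquad t_N^2:=\operatorname{Ent}_{m_N}(g_N^2)>0,\qquad2\mathcal E_N(g_N)<\lambda't_N^2 .$$
Proposition 9 with $\varepsilon<\lambda-\lambda'$ shows that $t_N$ is bounded.

Put $h_N=(g_N-1)/t_N$. Then $m_N(h_N^2)\le1$ and $2\mathcal E_N(h_N)\le\lambda'$. Applying Proposition 9 to $h_N$ shows that $m_N(h_N^2\log_+h_N^2)$ is bounded. Hence $h_N^2$ is uniformly integrable.

Pass to a subsequence along which $t_N\to t\ge0$ and $h_N\to\xi$ in law. The normalisation of $g_N$ gives
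$$2\mathbb E\xi+t\,\mathbb E\xi^2=0.\tag{6.1}$$
Let $\theta(u)=u^2\log u^2-u^2+1\ge0$. Define $\theta_\tau(s)=\tau^{-2}\theta(1+\tau s)$ for $\tau>0$, and $\theta_0(s)=2s^2$. This function is jointly continuous in $(\tau,s)$, and $m_N(\theta_{t_N}(h_N))=1$. By Fatou's lemma,
$$a:=\mathbb E\theta_t(\xi)\le1 .$$
Thus $a$ is the share of the entropy retained by the limit, and $1-a$ is the share that escapes to large values.

For $K>0$, put $h^{\rm lo}=(h_N\wedge K)\vee(-K)$ and $h^{\rm hi}=(|h_N|-K)_+$. Then
$$\mathcal E_N(h_N)=\mathcal E_N(h^{\rm lo})+\mathcal E_N(h^{\rm hi}).\tag{6.2}$$

**The bounded part.** Let $\xi_K=(\xi\wedge K)\vee(-K)$. Proposition 11, applied to $1+\tau h^{\rm lo}$, gives
$$\lambda\tau^{-2}\operatorname{Ent}((1+\tau\xi_K)^2)\le2\liminf_N\mathcal E_N(h^{\rm lo})\qquad(\tau>0).$$
If $t>0$, take $\tau=t$. If $t=0$, let $\tau\to0$, so that the left side tends to $2\lambda\operatorname{Var}\xi_K$. By (6.1), $a=t^{-2}\operatorname{Ent}((1+t\xi)^2)$ in the first case and $a=2\operatorname{Var}\xi$ in the second. Letting $K\to\infty$, we obtain
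$$\lambda a\le2\liminf_K\liminf_N\mathcal E_N(h^{\rm lo}).\tag{6.3}$$

**The large values.** For $u\ge0$ we have $\theta(u)\le(u-1)^2(2\log_+u+C)$. Since $t_N$ is bounded, for given $K$ and $\varepsilon$ there is $K'$ such that
$$\theta_{t_N}(h_N)\le(1+\varepsilon)(h^{\rm hi})^2\log_+(h^{\rm hi})^2\quad\text{on }\{|h_N|>K'\}.$$
Convergence in law gives $\limsup_Nm_N(\theta_{t_N}(h_N)1_{|h_N|\le K'})\le a$. Also $m_N((h^{\rm hi})^2)\le1$, $m_N(h^{\rm hi}>0)\le K^{-2}$, and $x\log x\ge-1$. Together these give
$$\liminf_N\operatorname{Ent}_{m_N}((h^{\rm hi})^2)\ge\frac{1-a}{1+\varepsilon}-K^{-2}.$$
Apply Proposition 9 to $h^{\rm hi}$. By uniform integrability, the defect $C_\varepsilon m_N((h^{\rm hi})^2)$ tends to $0$ as $K\to\infty$, uniformly in $N$. Letting $K\to\infty$ and then $\varepsilon\to0$, we obtain
$$\lambda(1-a)\le2\liminf_K\liminf_N\mathcal E_N(h^{\rm hi}).\tag{6.4}$$

Adding (6.3) and (6.4) and using (6.2) gives $\lambda\le\lambda'$, a contradiction. This completes the proof of Theorem 1. ∎

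## 7. Proof of Theorem 2

### The circle

Let $\alpha$ be uniform on the unit circle, $\varphi=(\cos,\sin)$ and $\Psi(y)=|y|^2$. Then $F_*=0$, $\mu=\alpha$ and $\lambda(\alpha)=1$. Expanding the square and integrating by parts gives
$$I(\nu|\Gamma_y)\ge I(\nu|\alpha)+4\langle y,\nu\varphi\rangle.\tag{7.1}$$
Averaging (7.1) shows that $\lambda_{\rm mix}\ge1$. By Theorem 1(b) and (c), $\lim\lambda_N=1$.

Now let $\nu=g^2\alpha$ with $g\ge0$, and let $g_k$ be the Fourier coefficients of $g$. Put $b=|\nu\varphi|$ and $T^2=\sum_{|k|\ge2}k^2|g_k|^2$. Then $I(\nu|\alpha)=8|g_1|^2+4T^2$. Weissler's inequality [17] states that $H(\nu|\alpha)\le2\sum_k|k||g_k|^2$. So $I(\nu|\alpha)-2H(\nu|\alpha)\ge2T^2$, and (7.1) gives
$$I(\nu|\Gamma_{\nu\varphi})-2F(\nu)\ge2(b^2+T^2).\tag{7.2}$$

We claim that $|g_1|\le b+T$. This is trivial if $T\ge1$. If $T<1$, then $|g_1|\le g_0$ and $g_0^2+2|g_1|^2\ge3/4$, so $g_0\ge1/2$. The first Fourier coefficient of $g^2$ is $2g_0g_1+2\sum_{k\ge2}g_kg_{1-k}$. It has modulus $b$, and its second term has modulus at most $T$. This proves the claim.

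Consequently $2F(\nu)\le I(\nu|\alpha)+2b^2\le20(b^2+T^2)$. With (7.2), this gives $\lambda_{\rm PL}\ge11/10$.

### The line

Let $\alpha=\mathcal N(0,1)$, and let $\varphi\in C_c^\infty(\mathbb R;\mathbb R^2)$ have linearly independent components. The smooth curve $m\mapsto\mathcal N(m,1)\varphi$ tends to $0$ at infinity. It lies in no line, because Gaussian convolution is injective. So its convex hull has nonempty interior, while its closure $\mathcal C$ has measure zero.

Choose $y_0\notin\mathcal C$ in the convex hull of the curve. Take $\psi\in C_c^\infty(\mathbb R^2\setminus\mathcal C)$ with $0\le\psi\le1=\psi(y_0)$, and set $\Psi=\delta\psi$ with $\delta>0$. Then $F_*=0$, $\mu=\alpha$ and $\lambda(\mu)=1$.

We show that $\lambda_{\rm PL}\ge1$ for small $\delta$. If $\nu\varphi\notin\operatorname{supp}\psi$, the required inequality is the Gaussian log-Sobolev inequality. Otherwise $\nu$ is at total variation distance at least $c>0$ from every $\mathcal N(m,1)$. The stability theorem of [18] states that, for a universal $\beta>0$,
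$$I(\nu|\alpha)-2H(\nu|\alpha)\ge\beta\inf_{a,m\in\mathbb R}\big\|\sqrt{d\nu/d\alpha}-ae^{mx/2}\big\|_{L^2(\alpha)}^2 .$$
So this deficit is at least some $c'>0$, independent of $\delta$. Integration by parts gives $I(\nu|\Gamma_{\nu\varphi})\ge I(\nu|\alpha)-C\delta$, and clearly $F(\nu)\le H(\nu|\alpha)+\delta$. Hence $\lambda_{\rm PL}\ge1$ once $(C+2)\delta\le c'$.

Finally, take $\nu=\mathcal N(m,1)$, where the random variable $m$ takes finitely many values and $\mathbb E[\nu\varphi]=y_0$. Since $\nabla\psi(y_0)=0$, we have $\Gamma_{y_0}=\alpha$. Then (1.1) gives
$$\lambda_{\rm mix}\le\frac{\mathbb Em^2}{\mathbb Em^2+2\delta}<1 .$$
Theorem 1(b) and (c) complete the proof. ∎
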